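\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\renewcommand{\thetheorem}{(\thesubsection.\arabic{theorem})}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\num}{\medskip\noindent\refstepcounter{theorem}\thetheorem\ }

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Id}{Id}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gM}{\mathfrak M}
\newcommand{\D}{\mathcal D}
\newcommand{\pD}{{}^p\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\F}{\mathbb F}
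\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathrm K}
\newcommand{\C}{\mathrm C}

\title{Explicit models for perverse sheaves\\ beyond stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gudiel Rodr\'{\i}guez and Narv\'aez Macarro described the perverse sheaves on a
space with two strata by explicit complexes of ordinary sheaves. We define
such models for an arbitrary function $p:X\to\Z$ on a ringed space. If the
stalks of the structure sheaf are non-zero, the models form a category
equivalent to that of $p$-perverse sheaves, by the natural functor, if and only if every non-empty
closed subset of $X$ has a non-empty open part on which $p$ is bounded below.
We also prove the equivalence for every bounded below perversity on a
Grothendieck category. On ringed topoi, and over a field, this lifts perverse
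sheaves exactly to complexes and fully faithfully to the homotopy category.
\medskip

{\footnotesize\noindent{\sc Keywords:} perverse sheaf, perversity function,
Godement resolution, localizing subcategory, homotopy category.}
\end{abstract}

\section*{Introduction}

Perverse sheaves are defined in \cite{BBD} as objects of a derived category, and
much work has gone into describing them without it. There are the gluing
theorems of Deligne--Verdier \cite{Ve}, Beilinson \cite{Be} and
MacPherson--Vilonen \cite{MV}, and there are descriptions by cellular or Cousin
complexes, for instance in \cite{Vy,KaSc} and recently in \cite{DHST}. These rely
on constructibility and on the geometry of the strata.

The main theorem of \cite{GN} needs neither. It concerns a ringed space with an
open stratum of perversity $0$ and a closed stratum of perversity $d\geq1$.
Given a suitable pair of adjoint functors on the open stratum, it identifies
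perverse sheaves with an explicit abelian category of complexes. An extension to
more strata is asserted there without proof. A variant with simplicial
resolutions is announced in \cite[4.5]{GN}, and there is a sequel \cite{GN2},
which we have not been able to consult. We therefore claim no priority for finite
stratifications with the usual monotone perversities.
\medskip

Here we dispense with the stratification and find the exact range of validity of
the theorem. Let $p:X\to\Z$ be any function on a ringed space, and let $\F_mA$
be the product of the skyscraper sheaves $i_{x*}A_x$ over the points with
$p(x)\leq m$. A \emph{model} is a complex $B$ whose $m$-th cohomology sheaf has
zero stalks where $p<m$, and whose terms are identified with the envelopes of
their own cocycles:
$$B^m=\F_m(Z^mB).$$
Models are the same as sequences of ordinary sheaves on the subspaces
$\{p\leq m\}$ linked by gluing maps, see \ref{def-glu}.

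Our main result, theorem \ref{main}, says that models are equivalent to
$p$-perverse sheaves as soon as $p$ is \emph{admissible}, that is, bounded below on
some non-empty open part of each non-empty closed subset. Theorem \ref{converse}
says that this fails for every other function. Admissible functions need not be
monotone, constructible, or even locally bounded. Theorem \ref{main} also covers
every bounded below perversity on a Grothendieck category, where suitable
functors $\F_m$ always exist. It contains the theorem of \cite{GN}, and it applies
to the classical perverse sheaves on a complex space for all stratifications at
once.

The proof does not use the induction on perversities of \cite{GN}, and it needs
no adjunction. We build models and their morphisms one degree at a time, and
then carry out a transfinite induction on open sets.

The shape of the models comes from \cite{GN} and from Godement \cite{Go}.
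Perversity functions on points, and the use of Godement's construction to study
them, are due to Gabber \cite{Ga}. For filtrations by supports over a ring see
\cite{AJS}. An older statement of the same kind as ours is the equivalence between
Cohen--Macaulay complexes and Cousin complexes \cite[IV.3]{Ha}. Our handling of
unbounded complexes follows Spaltenstein \cite{Sp}.
\medskip

Section 1 fixes the notation and proves the vanishing statements we need.
Section 2 introduces envelopes and models. Section 3 contains the equivalence and
its converse. In section 4 we lift perverse sheaves to complexes and to the
homotopy category, and we treat the classical case. We then show that exactness of
the lifting can fail in a general Grothendieck category, and we decide when, for
two strata, there is a full lifting to complexes in non-negative degrees.

\section{Preliminaries and notations}

\subsection{Perversities}

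Let $\gB$ be a Grothendieck abelian category. We write $\C(\gB)$, $\K=\K(\gB)$ and
$\D$ for its category of complexes, its homotopy category and its unbounded derived
category. Morphisms between complexes are taken in $\D$ unless we speak of chain
maps or write $\Hom_\K$. For a complex $B$ we denote by $Z^mB$ its cocycles and
by $h^mB$ its cohomology. The stupid truncations are $\sigma_{\leq m}B$,
$\sigma_{>m}B$, and the canonical ones are $\tau_{\leq m}B$, $\tau_{>m}B$.

We fix a full abelian subcategory $\gA\subset\gB$ stable under kernels, cokernels
and extensions. The main case is $\gA=\gB$.

\begin{definition}
A \emph{perversity} $p$ on $\gB$ is a sequence of localizing subcategories
$\cdots\supset\T_m\supset\T_{m+1}\supset\cdots$, $m\in\Z$. It is \emph{bounded
below} if $\T_a=\gB$ for some $a$. We put
$$\pD^{\leq0}=\{M\mid h^mM\in\T_m\text{ for all }m\},\qquad
\pD^{<0}=\pD^{\leq0}[1],$$
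$$\pD^{\geq0}=\{K\mid \Hom(M,K)=0\text{ for all }M\in\pD^{<0}\}.$$
The objects of $\pD^{\leq0}\cap\pD^{\geq0}$ are called \emph{perverse}. Those with
cohomology in $\gA$ form the category $\Perv^p$.
\end{definition}

\begin{example}\label{function}
Let $(X,\OO)$ be a ringed space, $\gB$ the category of $\OO$-modules and
$p:X\to\Z$ any function. Put $X_m=\{x\mid p(x)\leq m\}$, and let $\T_{m+1}$ consist
of the sheaves whose stalks vanish on $X_m$. If $p$ is constant on the strata of a
finite stratification, $\Perv^p$ is the core of the glued $t$-structure of
\cite[2.1]{BBD}, since a $t$-structure is determined by its aisle.
\end{example}

A sequence is \emph{$m$-exact}, a complex \emph{$m$-acyclic}, and a morphism an
\emph{$m$-isomorphism}, if it has the corresponding property in $\gB/\T_{m+1}$. In
example \ref{function} this means that the property holds on $X_m$. An object $E$ is
\emph{$m$-closed} if $\Ext^i(T,E)=0$ for all $T\in\T_{m+1}$ and $i\geq0$.

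Every complex $M$ is the homotopy colimit of the $\tau_{\leq m}M$, so there is an
exact sequence
\begin{equation}\label{milnor}
0\to{\varprojlim}^1\Hom((\tau_{\leq m}M)[1],K)\to\Hom(M,K)\to
\varprojlim\Hom(\tau_{\leq m}M,K)\to0.
\end{equation}
Its first term vanishes if $M\in\pD^{\leq0}$ and $K\in\pD^{\geq0}$.

\subsection{Regular complexes}

A \emph{well-ordered decomposition} of a complex $B$ is a decomposition
$B=\prod_{\lambda\in\Lambda}B_\lambda$ of the underlying graded object, where
$\Lambda$ is well ordered, each $B_\lambda$ lies in a single degree, and each
$B_{\geq\lambda}=\prod_{\mu\geq\lambda}B_\mu$ is a subcomplex. Then $B_\lambda$ is a
quotient complex of $B_{\geq\lambda}$. The terms of a bounded below complex form
such a decomposition.

\begin{lemma}\label{recursion}
Let $f:P\to B$ be a chain map. Suppose that, whenever a chain map
$g:P\to B_{\geq\lambda}$ is homotopic to $f$ as a map to $B$, its component
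$g_\lambda:P\to B_\lambda$ is null-homotopic. Then $f$ is null-homotopic. In
particular, $\Hom_\K(P,B)=0$ if $\Hom_\K(P,B_\lambda)=0$ for all $\lambda$.
\end{lemma}

\begin{proof}
For a map $s=(s_\mu):P\to B$ of degree $-1$, the $\mu$-component of $ds+sd$
depends only on the $s_\nu$ with $\nu\leq\mu$. We choose the $s_\mu$ by transfinite
recursion. Suppose that those with $\mu<\lambda$ are chosen and that, the others
being set to zero, $g=f-ds-sd$ takes values in $B_{\geq\lambda}$. Choose
$s_\lambda$ with $g_\lambda=s_\lambda d$. The $\lambda$-component of $f-ds-sd$ now
vanishes too, and later choices do not affect it.
\end{proof}

\begin{definition}
A complex $A$ with $A^n=0$ for $n>m$ is \emph{$m$-regular} if $A\in\pD^{\geq0}$ and
$\Hom(M,A)=0$ for every $m$-acyclic $M$. A complex $B$ is \emph{regular} if
$\sigma_{\leq m}B$ is $m$-regular for all $m$.
\end{definition}

An $(m-1)$-regular complex is $m$-regular. If $K\in\pD^{\leq0}$, then $\tau_{>m}K$
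is $m$-acyclic. So for $m$-regular $A$ we have
\begin{equation}\label{restrict}
\Hom(K,A)\xrightarrow{\ \sim\ }\Hom(\tau_{\leq m}K,A).
\end{equation}

\begin{lemma}\label{regular}
\emph{(a)} Regular complexes belong to $\pD^{\geq0}$.\\
\emph{(b)} Adding an $m$-closed term in degree $m$ to an $(m-1)$-regular complex
gives an $m$-regular complex.\\
\emph{(c)} A bounded below complex $B$ with $B^m$ $m$-closed for all $m$ is regular.
\end{lemma}

\begin{proof}
(a) Let $B$ be regular and $M\in\pD^{<0}$. For $i=0,1$ the group
$\Hom((\tau_{\leq m}M)[i],B)$ injects into
$\Hom((\tau_{\leq m}M)[i],\sigma_{\leq m}B)=0$, for degree reasons. Now apply
(\ref{milnor}).

(b) It suffices to show that $E[-m]$ is $m$-regular when $E$ is $m$-closed. The
injective hull $I$ of $E$ has no non-zero subobject in $\T_{m+1}$, so $I$ and $I/E$
are $m$-closed. Hence $E[-m]$ has a resolution $I^m\to I^{m+1}\to\cdots$ by
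$m$-closed injectives. If $M$ is $m$-acyclic or lies in $\pD^{<0}$, then
$\Hom_\K(M,I^n[-n])=\Hom(h^nM,I^n)=0$ for $n\geq m$, and lemma \ref{recursion}
applies.

(c) This follows from (b) by induction.
\end{proof}

\subsection{Admissible functions}

We place ourselves in example \ref{function}.

\begin{definition}
The function $p$ is \emph{admissible} if every non-empty closed subset of $X$ has a
non-empty relatively open subset on which $p$ is bounded below.
\end{definition}

This holds if $p$ is locally bounded below. By Baire's theorem it holds if $X$ is
locally compact Hausdorff and the $X_m$ are open. It also holds on a noetherian sober
space if, for every $x$, we have $p\geq p(x)$ on a non-empty open subset of
$\overline{\{x\}}$. It fails if $X\neq\emptyset$ and all the $X_m$ are dense.

\num\label{chain} If $p$ is admissible, transfinite recursion gives an increasing
chain of open sets $U_\beta$, indexed by ordinals, which goes from $\emptyset$ to $X$ and takes
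unions at limit ordinals, together with integers $a_\beta$ such that
$p\geq a_\beta$ on $S_\beta=U_{\beta+1}\setminus U_\beta$. The restriction of $p$ to
an open set is again admissible.
\medskip

A complex $B$ is \emph{of Godement type} if its terms have the form
$B^m=\prod_{x\in X_m}i_{x*}V^m_x$, where $V_x^m$ is an $\OO_x$-module and $i_x$ is the
inclusion of the point $x$.

\begin{lemma}\label{godtype}
If $p$ is admissible, every complex of Godement type is regular.
\end{lemma}

\begin{proof}
Order the pairs $(\beta,n)$ with $n\geq a_\beta$ lexicographically, and put
$$B_{(\beta,n)}=\prod_{x\in S_\beta\cap X_n}i_{x*}V^n_x\,[-n].$$
The factors whose first index is at least $\beta$ make up the subcomplex of sections
vanishing on $U_\beta$. It follows that this is a well-ordered decomposition of $B$.

Since $\sigma_{\leq m}B$ is of Godement type, we may assume that $B^n=0$ for $n>m$.
Let $M$ be $m$-acyclic or in $\pD^{<0}$. Whenever $p(x)\leq n\leq m$, the stalk $M_x$
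has no cohomology in degrees $\geq n$.

By \cite[\S\S3, 5]{Sp}, every complex receives a quasi-isomorphism from the colimit $P$
of a sequence of termwise split injections whose cokernels are bounded above complexes
of direct sums of sheaves $j_!\OO_V$, with $j:V\to X$ open. The stalks of such a $P$ are
K-projective. So a morphism $M\to B$ is represented by a chain map $P\to B$, where $P$ is
isomorphic to $M$ in $\D$ and has K-projective stalks. For $n\leq m$ we get
$$\Hom_\K(P,B_{(\beta,n)})=\prod_{x\in S_\beta\cap X_n}
\Hom_{\mathrm D(\OO_x)}(M_x,V_x^n[-n])=0,$$
and we conclude by lemma \ref{recursion}.
\end{proof}

\section{Construction of functors and categories}

\subsection{Envelopes}

\begin{definition}
A \emph{system of envelopes} consists of functors $\F_m:\gA\to\gA$, not necessarily
additive, and morphisms $\alpha_m:\Id\to\F_m$, such that for every $A\in\gA$ the object
$\F_mA$ is $m$-closed and the kernel of $A\to\F_mA$ lies in $\T_{m+1}$.

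The system is \emph{exact} if each $\F_m$ is exact and vanishes on $\gA\cap\T_{m+1}$.
It is \emph{split} if every morphism $A\to\F_mA'$ in $\gA$ factors through
$\alpha_{m+1}:A\to\F_{m+1}A$.
\end{definition}

\num\label{top} If $\T_{b+1}=0$, we may replace $\F_m$ by the identity for $m\geq b$.
This preserves exactness and splitness.

\begin{proposition}\label{exist}
Let $\gA=\gB$. A split system of envelopes exists for every perversity. An exact and
split one exists in each of the following cases:
\begin{enumerate}
\item[\rm(1)] $\gB$ is linear over a field $k$;
\item[\rm(2)] the perversity comes from a function on a ringed space. Here one may take
the \emph{Godement envelopes} $\F_mA=\prod_{x\in X_m}i_{x*}A_x$;
\item[\rm(3)] $\gB$ is the category of modules on a ringed Grothendieck topos, and
$\T_{m+1}$ is the kernel of the restriction to $X_m$, where $(X_m)$ is an increasing
sequence of subtopoi, empty for $m\ll0$.
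\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_m\in\gB$ be the image, under the section functor, of an injective cogenerator of
$\gB/\T_{m+1}$. It is injective, and $\T_{m+1}=\{T\mid\Hom(T,E_m)=0\}$. Let $\F_mA$ be the
product of copies of $E_m$ indexed by $\Hom(A,E_m)$, with the obvious $\alpha_m$. Every
morphism $\ker\alpha_m\to E_m$ extends to $A$, and is therefore zero. So
$\ker\alpha_m\in\T_{m+1}$. The object $\F_mA'$ is an $m$-closed injective. A morphism
$A\to\F_mA'$ kills $\ker\alpha_{m+1}$, so it extends to $\F_{m+1}A$.

In case (1) use instead $\F_mA=\Hom_k(\Hom(A,E_m),E_m)$. Here $\Hom_k(V,E)$ is the object
representing $\Hom_k(V,\Hom(-,E))$, which is a product of copies of $E$. The same
arguments apply. The functor is exact because exact sequences of vector spaces split.

For the other cases, suppose that we have exact functors $G_m$ from $\gB$ to Grothendieck
categories, with exact right adjoints $F_m$, such that $\ker G_m=\T_{m+1}$ and $G_m$
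factors through $G_{m+1}$. Let $\F_m=F_mG_m$, and let $\alpha_m$ be the unit. Then
$\Ext^i(T,F_mW)=\Ext^i(G_mT,W)$, so $F_mW$ is $m$-closed. The morphism $G_m\alpha_m$ is a
split monomorphism, so $\ker\alpha_m\in\T_{m+1}$. Finally $G_m\alpha_{m+1}$ is a split
monomorphism too, which by adjunction gives splitness.

In case (2) take $G_mA=(A_x)_{x\in X_m}$. In case (3), Barr's theorem \cite{Ba} provides a
surjective geometric morphism $Y_n\to X_n$ from a topos in which all epimorphisms split.
Let $f_n$ be its composite with the inclusion of $X_n$. Then $f_{n*}$ preserves
epimorphisms, so it is exact on modules. Take $G_m=(f_n^{-1})_{n\leq m}$.
\end{proof}

\subsection{Models}

We fix a system of envelopes.

\begin{definition}
A \emph{model} is a complex $B\in\pD^{\leq0}$ with terms in $\gA$, together with
isomorphisms $\theta^m:\F_m(Z^mB)\to B^m$ such that $\theta^m\alpha_m$ is the inclusion of
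$Z^mB$. A chain map $f$ between models is \emph{strict in degree $m$} if
$f^m\theta^m=\theta^m\,\F_m(Z^mf)$. Models, with the chain maps that are strict in all
degrees, form a category $\gM^p_\F$.
\end{definition}

If $\T_a=\gB$, models vanish in degrees $<a$. With the choice \ref{top} they vanish in
degrees $>b$, because then $d^m=0$ for $m\geq b$ and $h^mB=0$ for $m>b$.

\begin{proposition}\label{abelian}
If the system is exact, then $\gM^p_\F$ is abelian, and the forgetful functor
$\gM^p_\F\to\C(\gB)$ is exact and faithful.
\end{proposition}

\begin{proof}
The category is clearly additive. For every model $B$ the sequence
$0\to Z^mB\to B^m\to Z^{m+1}B\to0$ is $m$-exact. Let $f:B\to B'$ be strict, and let $N_m$
and $C_m$ be the kernel and cokernel of $Z^mf$. Then $f^m$ has kernel $\F_mN_m$ and cokernel
$\F_mC_m$. The snake lemma gives an exact sequence
$$0\to N_m\xrightarrow{\alpha_m}\F_mN_m\to N_{m+1}\to C_m\xrightarrow{\alpha_m}\F_mC_m\to
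C_{m+1}\to0$$
in $\gB/\T_{m+1}$. There $\alpha_m$ is a monomorphism, so the connecting map is zero.

Let $P$ be the termwise kernel or cokernel of $f$, and let $P_m$ be $N_m$ or $C_m$
accordingly. The differential of $P$ is the composite
$\F_mP_m\to P_{m+1}\to\F_{m+1}P_{m+1}$, and we have just seen that
$0\to P_m\to\F_mP_m\to P_{m+1}\to0$ is $m$-exact. Hence $P_m\to Z^mP$ is an
$m$-isomorphism for all $m$, and $h^{m+1}P\in\T_{m+1}$.

The functor $\F_m$ inverts $m$-isomorphisms, so we obtain
$\theta^m:\F_m(Z^mP)\simeq\F_mP_m=P^m$. The morphism $\theta^m\alpha_m$ agrees with the
inclusion of $Z^mP$ after composition with $P_m\to Z^mP$. It is then equal to that
inclusion, since $P^m$ is $m$-closed. Thus $P$ is a model, and $\ker f\to B$ and
$B'\to\coker f$ are strict. They are a kernel and a cokernel in $\gM^p_\F$, because
strictness can be tested after composing with a strict termwise monomorphism or
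epimorphism. Finally, the inverse of a strict isomorphism of complexes is strict.
\end{proof}

\section{The equivalence of categories}

\subsection{Gluing data}

Let $p$ be any function on a ringed space $X$. For a sheaf of modules $\cF$ on the
subspace $X_m$, put $\F_m\cF=\prod_{x\in X_m}i_{x*}\cF_x$. This is a sheaf on $X$. Its
restriction to $X_m$ is the sheaf of discontinuous sections of $\cF$, which contains $\cF$.

\begin{definition}\label{def-glu}
A \emph{gluing datum} is a sequence of sheaves of modules $\cF_m$ on $X_m$ and of morphisms
$u_m:(\F_m\cF_m)|_{X_{m+1}}\to\cF_{m+1}$, for $m\in\Z$, such that:
\begin{enumerate}
\item[\rm(i)] the sequence $0\to\cF_m\to\F_m\cF_m\xrightarrow{u_m}\cF_{m+1}\to0$ is exact
on $X_m$;
\item[\rm(ii)] the morphisms $d^m:\F_m\cF_m\to\F_{m+1}\cF_{m+1}$ given by
$s\mapsto(u_m(s_x))_{x\in X_{m+1}}$ satisfy $d^{m+1}d^m=0$.
\end{enumerate}
A morphism of gluing data is a sequence of morphisms $\cF_m\to\cF'_m$ commuting with the
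$u_m$.
\end{definition}

\begin{proposition}\label{glu}
The functor $(\cF_m,u_m)\mapsto(\F_m\cF_m,d^m)$ is an equivalence from gluing data to
models for the Godement envelopes.
\end{proposition}

\begin{proof}
Let $B$ be the complex attached to a gluing datum. By (i) we have $Z^mB|_{X_m}=\cF_m$ and
$h^{m+1}B|_{X_m}=0$. Since $\F_mA$ depends only on $A|_{X_m}$, the complex $B$ is a model.
A quasi-inverse sends a model $B$ to the sheaves $Z^mB|_{X_m}$, with $u_m$ induced by the
differential. Strict chain maps correspond to their restrictions to these sheaves.
\end{proof}

\begin{example}\label{two}
In the situation of \cite{GN}, let $j:U\to X$ be the open stratum, $C$ its complement and
$\F$ the functor fixed in \cite[2.2]{GN}. Take $p=0$ on $U$, $p=d$ on $C$, and
$\gA=\gA_X$. We get an exact system by putting $\F_m=0$ for $m<0$, $\F_m=j_*\F j^*$ for
$0\leq m<d$ and $\F_m=\Id$ for $m\geq d$. Write $Q$ for the cokernel of $\Id\to\F$. For a
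model $B$, put $L=j^*Z^0B$. Then $j^*Z^mB=Q^mL$ for $m\leq d$, so $B$ has the form
$$j_*\F L\to j_*\F QL\to\cdots\to j_*\F Q^{d-1}L\to\cF,\qquad j^*\cF\simeq Q^dL.$$
Thus $\gM^p_\F$ is equivalent to the category $\gB^d_\F$ of \cite{GN}, and the main theorem of that
paper is a case of \ref{main}(A).
\end{example}

\subsection{The theorem}

\begin{theorem}\label{main}
Assume that we are in one of the following cases.
\begin{enumerate}
\item[\rm(A)] The perversity is bounded below, and $\gB$, $\gA$ and the system of envelopes
are arbitrary.
\item[\rm(B)] The perversity is given by an admissible function on a ringed space,
$\gA=\gB$, and the $\F_m$ are the Godement envelopes.
\end{enumerate}
Then every model is perverse, and $\gM^p_\F\to\Perv^p$ is an equivalence of categories.
In case \emph{(B)}, $\Perv^p$ is therefore equivalent to the category of gluing data.
\end{theorem}

\begin{theorem}\label{converse}
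Let $p$ be a non-admissible function on a ringed space with $\OO_x\neq0$ for all $x$. Then
there is a non-zero model for the Godement envelopes which is contractible as a complex. In
particular $\gM^p_\F\to\D$ is not faithful.
\end{theorem}

\subsection{The proof}

In both cases of theorem \ref{main}, models are regular by lemmas \ref{regular}(c) and
\ref{godtype}. So they are perverse by lemma \ref{regular}(a). We shall often use that, if
$A^n=0$ for $n>m$, every morphism $A\to E[-m]$ in $\D$, with $E\in\gB$, comes from a unique chain map. Indeed
both are given by a morphism $h^mA\to E$.

\bigskip\noindent{\bf First part: morphisms.}

\begin{proposition}\label{morph}
Let $B,B'$ be models with $B'$ regular, and let $\phi:B\to B'$ be a morphism in $\D$. Let
$(f^n)_{n<a}$ be a chain map $B\to\sigma_{<a}B'$ representing the composite of $\phi$ with the
projection. Then it extends in exactly one way to a chain map $f:B\to B'$ which represents
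$\phi$ and is strict in degrees $\geq a$.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $m\geq a$, and suppose that we have
\begin{itemize}
\item[$(*_m)$] a chain map $(f^n)_{n<m}:B\to\sigma_{<m}B'$ representing the composite of
$\phi$ with the projection.
\end{itemize}
Put $A=\sigma_{<m}B$ and $Z=Z^mB$, and define $A'$, $Z'$ likewise. There is a distinguished
triangle
$$Z[-m]\to\tau_{\leq m}B\to A\to Z[1-m]$$
whose last arrow is given, up to sign, by $d^{m-1}$. There is a similar one for $B'$. By
$(*_m)$, the morphisms $\tau_{\leq m}\phi$ and $f:A\to A'$ form a commutative square.
Completing it to a morphism of triangles, we find $z:Z\to Z'$ with $zd=df^{m-1}$.

So $(f,z)$ is a chain map $\tau_{\leq m}B\to\tau_{\leq m}B'$. Its difference with
$\tau_{\leq m}\phi$ becomes zero in $A'$. That difference therefore comes from
$$\Hom(\tau_{\leq m}B,Z'[-m])=\Hom(h^mB,Z').$$
After correcting $z$ by an element of this group, $(f,z)$ represents $\tau_{\leq m}\phi$.

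Define $f^m=\theta^m\F_m(z)(\theta^m)^{-1}$. It extends $z$, because $\alpha_m$ is natural. So
$(f^n)_{n\leq m}$ is a chain map $B\to\sigma_{\leq m}B'$. It agrees with the morphism induced
by $\phi$ on $\tau_{\leq m}B$, hence on $B$ by (\ref{restrict}). This is $(*_{m+1})$.

By induction we get a chain map $f$, strict in degrees $\geq a$, which agrees with $\phi$ on
every $\tau_{\leq m}B$. By (\ref{milnor}) it represents $\phi$.

\emph{Uniqueness.} Suppose that two such extensions agree in degrees $<m$, where $m\geq a$.
Their difference is a chain map $g:B\to\sigma_{\geq m}B'$ whose composite with the inclusion
into $B'$ is zero in $\D$. We have $\Hom(B[1],\sigma_{<m}B')=0$, because $B[1]\in\pD^{<0}$. So
$g$ is itself zero in $\D$, and it induces the zero map $h^mB\to Z^mB'$. The two extensions
thus agree on $Z^mB$. By strictness they agree on $B^m$.
\end{proof}

\medskip\noindent{\bf Second part: objects.}

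\begin{proposition}\label{object}
Let $K\in\Perv^p$, let $A$ be an $(a-1)$-regular complex with terms in $\gA$, and let
$\rho:K\to A$ be a morphism such that $h^n\rho$ is an isomorphism for $n<a-1$ and a
monomorphism for $n=a-1$. Then $K$ is isomorphic in $\D$ to a complex $B$ with terms in $\gA$
such that:
\begin{enumerate}
\item[\rm(i)] $\sigma_{<a}B=A$, and $h^{a-1}B\subset h^{a-1}A$ is the image of $h^{a-1}\rho$;
\item[\rm(ii)] for $m\geq a$, the inclusion $Z^mB\subset B^m$ is isomorphic, under $Z^mB$, to
$\alpha_m:Z^mB\to\F_m(Z^mB)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $(A_a,\rho_a)=(A,\rho)$. Suppose that $\rho_m:K\to A_m$ satisfies the hypotheses with $m$
in place of $a$. The fibre of $\tau_{\leq m}K\to A_m$ then has the form $Z_m[-m]$, with an
exact sequence
$$0\to\coker h^{m-1}\rho_m\to Z_m\to h^mK\to0.$$
In particular $Z_m\in\gA$. The connecting morphism $A_m\to Z_m[1-m]$ is a chain map. So we
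obtain a complex
$$P_m=(\cdots\to A_m^{m-2}\to A_m^{m-1}\to Z_m)$$
and an isomorphism $\epsilon_m:P_m\to\tau_{\leq m}K$ such that $\rho_m\epsilon_m$ is the
projection $P_m\to A_m$. It follows that $h^{m-1}P_m\subset h^{m-1}A_m$ is the image of
$h^{m-1}\rho_m$.

Let $T\in\T_{m+1}$, so that $T[-m]\in\pD^{<0}$. Then
$$\Hom(T[-m],\tau_{\leq m}K)=\Hom(T[-m],K)=0,\qquad\Hom(T[-m],A_m[-1])=0.$$
Hence $\Hom(T,Z_m)=0$, and $\alpha_m:Z_m\to\F_mZ_m$ is a monomorphism.

Let $A_{m+1}\supset P_m$ be obtained by replacing $Z_m$ with $\F_mZ_m$. It is $m$-regular by
lemma \ref{regular}(b). By (\ref{restrict}), the composite
$\tau_{\leq m}K\simeq P_m\subset A_{m+1}$ extends to a morphism $\rho_{m+1}:K\to A_{m+1}$. This
is an isomorphism on $h^n$ for $n<m$. On $h^m$ it is a monomorphism with image $h^mP_m$. So the
construction continues.

Let $B$ be the complex with $\sigma_{<m}B=A_m$ for all $m\geq a$. The description of
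$h^mP_{m+1}$ shows that $Z^mB=Z_m$. Thus $\tau_{\leq m}B=P_m$, and (i) and (ii) hold.

It remains to compare the inclusion $P_m\to P_{m+1}$ with the morphism which corresponds to
$\tau_{\leq m}K\to\tau_{\leq m+1}K$ under $\epsilon_m$ and $\epsilon_{m+1}$. They have the same
composite with $P_{m+1}\to A_{m+1}$, by the definition of $\rho_{m+1}$. They are therefore
equal, since $\Hom(P_m,Z_{m+1}[-m-1])=0$. By (\ref{milnor}) the $\epsilon_m$ come from a
morphism $B\to K$, and this is an isomorphism on cohomology.
\end{proof}

\num\emph{Proof of theorem \ref{main}, case \emph{(A)}.} Choose $a$ with $\T_a=\gB$. Models vanish
in degrees $<a$, so proposition \ref{morph} gives full faithfulness. If $K$ is perverse, then
$\tau_{<a}K\in\pD^{<0}$. So $\tau_{<a}K\to K$ is zero, and $\tau_{<a}K=0$. Proposition
\ref{object} with $A=0$ gives a model of $K$.\qed

\bigskip\noindent{\bf Third part: admissible functions.}

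\num\emph{Proof of theorem \ref{main}, case \emph{(B)}.} Godement envelopes commute with restriction
to open sets. So models and strict maps can be restricted and glued. The restriction of a
perverse complex to an open set is perverse, since extension by zero preserves $\pD^{<0}$.
For perverse $K,K'$, the complex $\R\mathcal Hom(K,K')$ thus has no cohomology in negative
degrees. Hence
\begin{equation}\label{sheaf}
V\longmapsto\Hom(K|_V,K'|_V)\quad\text{is a sheaf.}
\end{equation}
We prove the theorem on the open sets $U_\beta$ of \ref{chain}, by induction on $\beta$.

\emph{Limit step.} Full faithfulness follows from the induction hypothesis and (\ref{sheaf}).
Let $K$ be perverse on $U_\beta$. For $\gamma<\beta$ choose a model $B_\gamma$ and an
isomorphism $B_\gamma\simeq K|_{U_\gamma}$. By full faithfulness these choices determine
transitive strict isomorphisms $B_{\gamma'}|_{U_\gamma}\simeq B_\gamma$. The $B_\gamma$ glue to
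a model $B$. By (\ref{sheaf}) the chosen isomorphisms glue to $B\simeq K$.

\emph{Successor step.} Changing notation, we may assume that the theorem holds on an open set
$j:U\to X$ and that $p\geq a$ on $X\setminus U$. For $n<a$ we have $X_n\subset U$, hence
\begin{equation}\label{low}
\F_n=j_*\F_nj^*.
\end{equation}
So a morphism to the $n$-th term of a model is the same as a morphism on $U$. Moreover, for any
$M$ the cone of $j_!j^*M\to M$ is $(a-1)$-acyclic. Therefore, for $(a-1)$-regular $A$,
\begin{equation}\label{open}
\Hom(M,A)\xrightarrow{\ \sim\ }\Hom(j^*M,j^*A).
\end{equation}

Let $\phi:B\to B'$ be a morphism in $\D$ between models, and let $f_U$ be the unique strict
representative of $j^*\phi$. By (\ref{low}), its components of degree $<a$ extend uniquely to a
chain map $B\to\sigma_{<a}B'$. By (\ref{open}), this chain map satisfies the hypothesis of
proposition \ref{morph}. We obtain a representative $f$ of $\phi$ which is strict in degrees
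$\geq a$. It is also strict in degrees $<a$, since there this can be checked on $U$. Any strict
representative of $\phi$ restricts to $f_U$. It thus agrees with $f$ in degrees $<a$, and then in
all degrees by proposition \ref{morph}. This proves full faithfulness.

Now let $K$ be perverse, and let $B_U$ be a model of $j^*K$. The complex
$A=j_*\sigma_{<a}B_U$, with $j_*$ applied termwise, is of Godement type. So it is $(a-1)$-regular.
By (\ref{open}), the morphism $j^*K\simeq B_U\to\sigma_{<a}B_U$ extends to $\rho:K\to A$.

Let $N$ be the fibre of $\rho$. It lies in $\pD^{\geq0}$, and $j^*N\simeq\sigma_{\geq a}B_U$. For
$n<a$ the sheaf $h^nN$ thus vanishes on $U$, so it belongs to $\T_a\subset\T_{n+1}$. Hence
$\tau_{<a}N\in\pD^{<0}$, which forces $\tau_{<a}N=0$. So proposition \ref{object} applies to
$\rho$ and gives a complex $B\simeq K$.

By \ref{object}(i) we have $j^*Z^nB=Z^nB_U$ for all $n<a$. By (\ref{low}), the isomorphisms
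$\theta^n$ of $B_U$ then give the required isomorphisms for $B$ in degrees $n<a$. In the other
degrees they are given by \ref{object}(ii). So $B$ is a model of $K$.\qed

\bigskip\noindent{\bf Fourth part: necessity.}

\num\emph{Proof of theorem \ref{converse}.} Choose a closed set $Y\neq\emptyset$ such that $p$ is
unbounded below on every non-empty open subset of $Y$. Consider families $W=(W^m_x)$ of
$\OO_x$-modules, indexed by the pairs $(x,m)$ with $x\in Y$ and $p(x)<m$. For other pairs we put
$W^m_x=0$. Define an endofunctor $\Theta$ of such families by
$$\Theta(W)^{m+1}_x=\varinjlim_{V\ni x}\ \prod_{y\in V\setminus\{x\}}W^m_y\qquad
(x\in Y,\ p(x)\leq m),$$
where $V$ runs over the open neighbourhoods of $x$.

Put $Z^m(W)=\prod_xi_{x*}W^m_x$. Its stalks vanish outside $Y$. For $x\in Y\cap X_m$, evaluation at
$x$ is a surjection $Z^m(W)_x\to W^m_x$ with kernel $\Theta(W)^{m+1}_x$. The product of these
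evaluations is a retraction of $\alpha_m$. So there is a split exact sequence
$$0\to Z^m(W)\xrightarrow{\alpha_m}\F_mZ^m(W)\to Z^{m+1}(\Theta W)\to0.$$
If $W\simeq\Theta W$, these sequences splice to a contractible model. It remains to find such a $W$
that is not zero.

Let $W_0$ be the family of the modules $\OO_x$. Let $w:W_0\to\Theta W_0$ send each element $1$ to the
germ of the family $(1)_y$. We form the usual transfinite sequence of a pointed iteration
\cite{Ke}: $W_{\gamma+1}=\Theta W_\gamma$, with colimits at limit ordinals. The maps
$w_\gamma:W_0\to W_\gamma$ satisfy $w_{\gamma+1}=\Theta(w_\gamma)\,w$. Let $\kappa>|X|$ be an infinite
regular cardinal. Products with fewer than $\kappa$ factors commute with $\kappa$-filtered colimits,
and hence so does $\Theta$. Therefore $W_\kappa\simeq\Theta W_\kappa$.

We claim that $w_\gamma(1)\neq0$ in every component, for every $\gamma$. This is clear for $\gamma=0$,
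and it passes to limit ordinals. The component of $w_{\gamma+1}(1)$ at $(x,m+1)$ is the germ of the
family of the components of $w_\gamma(1)$ at the pairs $(y,m)$ with $y\neq x$. Every neighbourhood of
$x$ contains a point $y\in Y$ with $p(y)<p(x)\leq m$, so this germ is not zero. Thus
$W_\kappa\neq0$.\qed

\section{Applications}

\subsection{Lifting to complexes and to the homotopy category}

By a \emph{lifting} we mean a functor from $\Perv^p$ to $\C(\gB)$ or $\K(\gB)$ whose composite with the
functor to $\D$ is isomorphic to the inclusion.

\begin{theorem}\label{lift}
Assume \emph{(A)} or \emph{(B)} of theorem \ref{main}, and consider the lifting
$\Perv^p\simeq\gM^p_\F\to\C(\gB)$.
\begin{enumerate}
\item[\rm(a)] If the system of envelopes is exact, then $\Perv^p$ is abelian and the lifting is exact
and faithful.
\item[\rm(b)] If the system is split, the induced functor $\Perv^p\to\K(\gB)$ is fully faithful.
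\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is proposition \ref{abelian}. For (b), by theorem \ref{main} it suffices to show that a chain
map $f:B\to B'$ between models which is zero in $\D$ is null-homotopic. We apply lemma
\ref{recursion}. In case (A) we decompose $B'$ by its terms, and in case (B) as in the proof of lemma
\ref{godtype}.

Let $g:B\to B'_{\geq\lambda}$ be homotopic to $f$. Write $B'_\lambda=E[-m]$, where $E$ is a direct factor
of $B'^m$. The complex $B'/B'_{\geq\lambda}$ lies in $\pD^{\geq0}$, by lemmas \ref{regular} and
\ref{godtype}. So $\Hom(B[1],B'/B'_{\geq\lambda})=0$, and $g$ is zero in $\D$. Hence
$g_\lambda:B^m\to E$ vanishes on $Z^mB$, and it factors through $d(B^m)\subset Z^{m+1}B$.

Since $h^{m+1}B\in\T_{m+1}$ and $E$ is $m$-closed, the map $d(B^m)\to E$ extends to $Z^{m+1}B$. By
splitness it extends further to $B^{m+1}\simeq\F_{m+1}(Z^{m+1}B)$. So $g_\lambda$ is null-homotopic.
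\end{proof}

By proposition \ref{exist}, both conclusions hold for admissible functions on ringed spaces. They also
hold for bounded below perversities which are defined by subtopoi, or which live on a Grothendieck
category linear over a field. If $\T_a=\gB$ and $\T_{b+1}=0$, the complexes can be taken in degrees
$[a,b]$.

Note also that a distinguished triangle with perverse vertices gives a short exact sequence of
$\Perv^p$. Indeed there are no morphisms of negative degree between perverse objects, so each of its
first two arrows is the kernel or cokernel of the other.

\subsection{Classical perverse sheaves}

Let $X$ be a complex analytic space of finite dimension $n$, and let $R$ be a ring. Let $\Perv_c(X,R)$
be the category of constructible perverse sheaves for the middle perversity, with no stratification
fixed (cf.\ \cite[10.3]{KS}). An object $K$ of it has the following two properties:
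\begin{itemize}
\item $h^mK$ is supported on a closed analytic set of dimension $\leq-m$;
\item for every locally closed analytic set $i:S\to X$, the complex $\R i^!K$ lies in degrees
$\geq-\dim S$.
\end{itemize}

\begin{corollary}
The inclusion of $\Perv_c(X,R)$ in the derived category lifts to an exact and faithful functor to
complexes of sheaves of $R$-modules in degrees $[-n,0]$. This functor is fully faithful into the
homotopy category.
\end{corollary}

\begin{proof}
Let $J_m$ be the Grothendieck topology on the open sets of $X$ generated by the open coverings and by the
inclusions $V\setminus S\subset V$, where $S$ is closed analytic in $V$ and $\dim S<-m$. The $J_m$ define
an increasing sequence of subtopoi, which are empty for $m<-n$ and equal to $X$ for $m\geq0$. Let $p$ be
the perversity of \ref{exist}(3), so that $\T_{m+1}$ is the kernel of $J_m$-sheafification. By theorem
\ref{lift} and the remarks after it, we need only show that every $K\in\Perv_c(X,R)$ is $p$-perverse.
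The first property above gives $K\in\pD^{\leq0}$.

Let $I$ be a minimal injective resolution of $K$, so that $Z^mI$ is essential in $I^m$ for all $m$.
Suppose that $I^m$ has a non-zero local section supported on an analytic set $S$ with $\dim S<-m$. The
subsheaf it generates meets $Z^mI$ in a sheaf $T\neq0$, which is the extension by zero of a sheaf on $S$.
The second property gives $\Hom(T[-m],K)=0$. So the inclusion $T\subset I^m$ lifts to $I^{m-1}$. The
image of the lift is not zero and meets $Z^{m-1}I$ trivially, which is a contradiction.

Thus $I^m$ is separated for the coverings that generate $J_m$. The sieves for which a presheaf is
separated after every restriction form a topology \cite[II.2.2]{SGA4}, so $I^m$ is $J_m$-separated. It
therefore has no non-zero subsheaf in $\T_{m+1}$. Being injective, it is $m$-closed. Lemma \ref{regular}
gives $K\in\pD^{\geq0}$.
\end{proof}

\subsection{The limits of these liftings}

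In a general Grothendieck category, theorem \ref{lift} gives a lifting which is fully faithful into
$\K(\gB)$ but possibly not exact. This cannot be avoided.

\begin{example}
Let $\ell$ be a prime. Let $\gB$ be the category of homomorphisms of abelian groups $W\to L$ with
$\ell W=0$, which is a category of modules over a triangular ring. Put $\T_0=\gB$, $\T_1=\{L=0\}$ and
$\T_2=0$. Write $j_*L$ for the inclusion into $L$ of its $\ell$-torsion subgroup. If $L$ is divisible,
$j_*L$ is injective and $0$-closed.

By lemma \ref{regular}, the complex $K=(j_*\Q\to j_*(\Q/\Z))$, placed in degrees $0$ and $1$, is perverse.
So is the cone of $\ell:K\to K$, which is isomorphic to
$j_*(\Q/\Z)\xrightarrow{\ell}j_*(\Q/\Z)$. Hence $\ell$ is a monomorphism of $K$ in $\Perv^p$.

An exact lifting to $\C(\gB)$ would represent $K$ by a complex on whose terms $\ell$ is injective. These
terms would have $W=0$. But $h^1K=(\Z/\ell\to0)$, so no exact lifting exists.
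\end{example}

The lifting to complexes obtained in \cite{GN} is not full. We show that, apart from a degenerate case,
no other choice in non-negative degrees is full either.

\begin{proposition}
Let $j:U\to X$ be an open subset of a ringed space, and let $\gA=\gB$. Let $p=0$ on $U$ and $p=d\geq1$
on $X\setminus U$. There is a full lifting of $\Perv^p$ to complexes concentrated in degrees $\geq0$ if
and only if $j_*$ is exact.
\end{proposition}

\begin{proof}
If $j_*$ is exact, use example \ref{two} with $\F=\Id$. Each $\alpha_m$ is then an $m$-isomorphism. So two
morphisms from $\F_mA$ to an $m$-closed object which agree on $A$ are equal. Hence every chain map between
models is strict, and the lifting is full.

Conversely, let $M$ be a full lifting. A chain map between values of $M$ is then determined by its class
in $\D$. For $I$ injective on $U$, the sheaf $j_*I$ is perverse and injective. So $Z^0M(j_*I)\simeq j_*I$ is
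a direct summand of the complex $M(j_*I)$. The projector onto it is the identity in $\D$, hence is the
identity. Thus $M(j_*I)\simeq j_*I$ as complexes.

Let $L$ be a sheaf of modules on $U$. The complex $K=\tau_{\leq d}\R j_*L$ is perverse by lemma
\ref{regular}. Put $B=M(K)$, so that $Z^0B\simeq j_*L$. A morphism $B^0/Z^0B\to j_*I$ defines a chain map
$B\to j_*I$. This chain map is zero on $h^0$, hence zero in $\D$ because $j_*I$ is injective, hence zero.
Since $I$ is arbitrary, $j^*(B^0/Z^0B)=0$.

The adjunction map $B^0\to j_*j^*B^0\simeq Z^0B$ is therefore a retraction, and
$K\simeq j_*L\oplus\tau_{\geq1}K$. But $\tau_{\geq1}K$ vanishes on $U$ and lies in degrees $\leq d$, so
$$\Hom(\tau_{\geq1}K,K)=\Hom(\tau_{\geq1}K,\R j_*L)=0.$$
Hence $\tau_{\geq1}K=0$, and in particular $\R^1j_*L=0$.
\end{proof}

For instance, there is no such lifting for a disc with its centre as closed stratum and a field as
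coefficients. We do not know whether a full lifting can exist there if negative degrees are allowed. We
also do not know whether, for non-admissible $p$, perverse sheaves have an explicit description of another
kind.

\begin{thebibliography}{99}

\bibitem{AJS} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and M.~Saor\'{\i}n.
Compactly generated $t$-structures on the derived category of a Noetherian ring.
{\em J. Algebra} 324 (2010), 313--346.

\bibitem{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier.
{\em Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), tome 1}.
Lect. Notes in Math. 269, Springer, 1972.

\bibitem{Ba} M.~Barr. Toposes without points.
{\em J. Pure Appl. Algebra} 5 (1974), 265--280.

\bibitem{Be} A.~A.~Beilinson. How to glue perverse sheaves.
In Lect. Notes in Math. 1289, 42--51. Springer, 1987.

\bibitem{BBD} A.~A.~Beilinson, J.~Bernstein and P.~Deligne.
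{\em Faisceaux pervers}. Ast\'erisque 100, 1982.

\bibitem{DHST} T.~Dyckerhoff, T.~Heine, S.~Schneider and K.~Tolmachov.
Lax descent and foliated Verdier duality. arXiv:2610.29977.

\bibitem{Ga} O.~Gabber. Notes on some $t$-structures.
In {\em Geometric aspects of Dwork theory}, 711--734. De Gruyter, 2004.

\bibitem{Go} R.~Godement.
{\em Topologie alg\'ebrique et th\'eorie des faisceaux}. Hermann, 1958.

\bibitem{GN} F.~Gudiel Rodr\'{\i}guez and L.~Narv\'aez Macarro.
Explicit models for perverse sheaves.
{\em Rev. Mat. Iberoamericana} 19 (2003), 425--454. arXiv:math/0207023.

\bibitem{GN2} F.~Gudiel Rodr\'{\i}guez and L.~Narv\'aez Macarro.
Explicit models for perverse sheaves, II.
{\em Algebr. Represent. Theory} 11 (2008).

\bibitem{Ha} R.~Hartshorne. {\em Residues and duality}.
Lect. Notes in Math. 20, Springer, 1966.

\bibitem{KaSc} M.~Kapranov and V.~Schechtman.
Perverse sheaves over real hyperplane arrangements.
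{\em Ann. of Math.} 183 (2016), 619--679.

\bibitem{KS} M.~Kashiwara and P.~Schapira.
{\em Sheaves on manifolds}. Springer, 1990.

\bibitem{Ke} G.~M.~Kelly. A unified treatment of transfinite constructions for free
algebras, free monoids, colimits, associated sheaves, and so on.
{\em Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem{MV} R.~MacPherson and K.~Vilonen.
Elementary construction of perverse sheaves.
{\em Invent. Math.} 84 (1986), 403--435.

\bibitem{Sp} N.~Spaltenstein. Resolutions of unbounded complexes.
{\em Compositio Math.} 65 (1988), 121--154.

\bibitem{Ve} J.-L.~Verdier. Extension of a perverse sheaf over a closed subspace.
{\em Ast\'erisque} 130 (1985), 210--217.

\bibitem{Vy} M.~Vybornov. Sheaves on triangulated spaces and Koszul duality.
arXiv:math/9910150.

\end{thebibliography}
\end{document}
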